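# Pivots persist: a short proof of the stability theorem for decorated merge trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Curry, Hang, Mio, Needham and Okutan, the hierarchy of stability inequalities for decorated merge trees. Its one difficult ingredient is the algebraic stability theorem for barcodes, which the original proof cites. We prove that theorem too, for all pointwise finite-dimensional modules, using ranks of finite matrices and one commutative square. The key observation is that a pivot of a morphism at one time is a pivot at every time at which its two bars are alive. Infinite barcodes, unbounded bars and open or closed endpoints need no separate treatment.

## 1. The theorem

Fix a field $k$ and a degree $n$. Let $H$ be singular homology $H_n(-;k)$, and let $\pi_0$ denote the set of connected components. We use the definitions of [1].

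**Interleavings.** Let $M,N$ be functors from $(\mathbb R,\le)$ to a category, and let $\varepsilon\ge0$. An *$\varepsilon$-interleaving* consists of maps $\varphi_t:M_t\to N_{t+\varepsilon}$ and $\psi_t:N_t\to M_{t+\varepsilon}$, natural in $t$, such that $\psi_{t+\varepsilon}\varphi_t$ and $\varphi_{t+\varepsilon}\psi_t$ are the structure maps of $M$ and $N$. The infimum of such $\varepsilon$ is $d_I(M,N)$. An empty infimum is $\infty$.

**Barcodes.** A *module* is a functor $M$ from $(\mathbb R,\le)$ to $k$-vector spaces. It is *pointwise finite-dimensional* (pfd) if every $M_t$ has finite dimension.

A *barcode* of $M$ is a family $A$ of nonempty intervals, called *bars*, with the following property. Each $M_t$ has a basis $\{e_I: I\in A,\ t\in I\}$, and for $s\le t$ the map $M_s\to M_t$ sends $e_I$ to $e_I$ if $t\in I$ and to $0$ otherwise. Repeated intervals count as different bars. Every pfd module has a barcode, by Crawley-Boevey [2]. We need this fact only so that the barcodes in the statement exist.

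A *matching* of two barcodes is a partial bijection between them. It is an *$\varepsilon$-matching* if unmatched bars have length at most $2\varepsilon$ and corresponding endpoints of matched bars differ by at most $\varepsilon$. Equal infinite endpoints differ by $0$.

**Decorated merge trees.** An object of the category $\mathbf{pVect}$ is a family $(V_p)_{p\in S}$ of vector spaces. A morphism to $(W_q)_{q\in T}$ is a map $\alpha:S\to T$ together with linear maps $V_p\to W_{\alpha(p)}$. Continuous maps send components into components, so
$$\mathcal H(Z)=\big(H(C)\big)_{C\in\pi_0Z}$$
defines a functor $\mathcal H:\mathbf{Top}\to\mathbf{pVect}$.

A *persistent space* is a functor $F:(\mathbb R,\le)\to\mathbf{Top}$. Its *merge tree* is $\pi_0F$, and its *categorical decorated merge tree* is $\tilde F=\mathcal HF$.

A point of the merge tree is a component $p$ of some $F_s$. For $t\ge s$, let $p_t$ be the component of $F_t$ into which $p$ maps. The *branch module* of $p$ is
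$$F^p_t=\begin{cases}H(p_t),&t\ge s,\\ 0,&t<s.\end{cases}$$
As in [1], the *barcode decorated merge tree* $\mathcal BF$ is defined when these modules are pfd. It assigns to $p$ the barcode of $F^p$.

An *$(\varepsilon,\eta)$-matching* of $\mathcal BF$ and $\mathcal BG$ consists of:

- an $\varepsilon$-interleaving $(\alpha,\beta)$ of $\pi_0F$ and $\pi_0G$;
- $\eta$-matchings of $\mathcal BF(p)$ with $\mathcal BG(\alpha p)$ for every $p$, and of $\mathcal BG(q)$ with $\mathcal BF(\beta q)$ for every $q$.

The *decorated bottleneck distance* $d_B(\mathcal BF,\mathcal BG)$ is the infimum of $\max(\varepsilon,\eta)$ over such matchings.

**Functions.** Let $f:X\to\mathbb R$ and $g:Y\to\mathbb R$ be continuous. Their *persistent homotopy type distance* $\delta_I(f,g)$ [3] is the infimum of the $\varepsilon\ge0$ for which there exist:

- continuous maps $\Phi:X\to Y$ and $\Psi:Y\to X$ with $g\Phi\le f+\varepsilon$ and $f\Psi\le g+\varepsilon$;
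- homotopies $h$ from $\mathrm{id}_X$ to $\Psi\Phi$ and $h'$ from $\mathrm{id}_Y$ to $\Phi\Psi$, with $fh_\tau\le f+2\varepsilon$ and $gh'_\tau\le g+2\varepsilon$ for all $\tau\in[0,1]$.

**Main Theorem.** *Let $F$ and $G$ be persistent spaces.*

**(a)** *We have*
$$\max\{d_I(\pi_0F,\pi_0G),\ d_I(HF,HG)\}\le d_I(\tilde F,\tilde G).$$

**(b)** *Whenever $\mathcal BF$ and $\mathcal BG$ are defined,*
$$d_I(\pi_0F,\pi_0G)\le d_B(\mathcal BF,\mathcal BG)\le d_I(\tilde F,\tilde G).$$

**(c)** *If $F_t=f^{-1}(-\infty,t]$ and $G_t=g^{-1}(-\infty,t]$, then*
$$d_I(\tilde F,\tilde G)\le\delta_I(f,g).$$
*If also $X=Y$, then $\delta_I(f,g)\le\|f-g\|_\infty$.*

In [1], $d_I(\pi_0F,\pi_0G)$ is written $\theta_I(\mathcal M_F,\mathcal M_G)$. Parts (b) and (c) are the "Hierarchy of Stability Results" of [1, §3.5]. Part (a) contains the other theorem of that section. Together, (a) and (c) give the theorem in the introduction of [1].

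We do not assume that the spaces are locally connected or that the trees have leaves. For locally connected spaces, the setting of [1], the proof also works for any other additive homology theory.

## 2. Earlier proofs and what is new

Everything except the second inequality in (b) is formal. It rests on the principle that functors preserve interleavings [4].

For the remaining inequality, [1] restricts an interleaving to branches and cites the *algebraic stability theorem*: $\varepsilon$-interleaved pfd modules have $\varepsilon$-matched barcodes. We keep the restriction to branches. The difficulty lies in the cited theorem, and that is the part we simplify. It is needed for infinite barcodes, because the Main Theorem does not bound the number of bars, even in a bounded interval.

Algebraic stability is due to Chazal, Cohen-Steiner, Glisse, Guibas and Oudot [6], following Cohen-Steiner, Edelsbrunner and Harer [5]. The main proofs that reach all pfd modules use the following tools.

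| Proof | Ingredients |
|---|---|
| Chazal et al. [6, 7] | Interpolation between modules, box inequalities and a compactness argument |
| Bauer–Lesnick [8, 9] | Decomposition of the image module, structure theorems for submodules and quotients, and functoriality of the resulting matchings |
| Bjerkevik [10] | Separation of bars into four types, a triangular-matrix estimate, Hall's theorem for infinite graphs, and the merging of two injections into one matching |
| Moy [11] (2026) | A calculus of morphisms as equivalence classes of matrices, ordered matrix reduction for finite barcodes, and two further stages of approximation |

Kim and Seong [12] give another proof for finitely presented modules.

Our proof is closest to Moy's. He orders columns by birth and rows by reverse death, and shows that for finite barcodes the pivots of an interleaving morphism form an $\varepsilon$-matching. Pivot matchings of finite barcodes were defined earlier by Gonzalez-Diaz, Soriano-Trigueros and Torras-Casas [13], building on the matrix reductions of [14]. The rank formula for pivots is the pairing formula of Cohen-Steiner, Edelsbrunner and Morozov [15]. We claim none of these ideas.

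**The new step is Lemma 2, with its one-square proof.** We never represent the whole morphism by a matrix. We look at the ordinary finite matrix at each time and show that the pivots at different times agree. This removes the approximation stages, since the matrix at each time is finite however many bars there are. It also simplifies the finite case, since it needs no matrix calculus, no row or column operations and no description of maps between interval modules.

The result is the sharp form of algebraic stability from [8], obtained with none of the ingredients in the table. The works [7, 8, 11] also treat the larger class of q-tame modules, which the Main Theorem does not involve.

## 3. Algebraic stability

### Pivots of one matrix

Consider a finite matrix whose rows and columns are totally ordered. Let $r(U,V)$ be the rank of the submatrix with column set $U$ and row set $V$. For a column $i$ and a row $j$, put
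$$\mu(i,j)=r(\le i,\le j)-r(<i,\le j)-r(\le i,<j)+r(<i,<j).\tag{1}$$
Call $(i,j)$ a *pivot* if $\mu(i,j)=1$.

**Lemma 1.** *Each column contains at most one pivot. It contains one if it is not a linear combination of the earlier columns. The same holds for rows.*

*Proof.* Fix a column $i$ and put $c(V)=r(\le i,V)-r(<i,V)$. This is $0$ if, on the rows in $V$, column $i$ is a combination of the earlier columns. Otherwise it is $1$. A linear relation that holds on $V$ holds on every subset of $V$, so $c$ is nondecreasing.

Start with $V=\varnothing$ and add the rows in order. Then $c$ jumps from $0$ to $1$ at most once, and it does jump if the full column $i$ is not a combination of the earlier columns. Its increment at row $j$ is $\mu(i,j)$. This proves the claim for columns. Formula (1) is symmetric under transposition, which gives the claim for rows. ∎

### Pivots persist

Let $\varphi:M\to N$ be a morphism of pfd modules with barcodes $A$ and $B$. For a bar $I$, put
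$$I^\uparrow=\{t: t\ge s\text{ for some }s\in I\},\qquad I^\downarrow=\{t:t\le s\text{ for some }s\in I\}.$$
These are the times at which $I$ has been born and the times at which it has not yet died. The sets of each kind are nested. So, breaking ties arbitrarily, we can totally order $A$ with the *first born first* and $B$ with the *last to die first*:
$$I_1\le I_2\text{ in }A\ \Rightarrow\ I_1^\uparrow\supseteq I_2^\uparrow,\qquad\quad J_1\le J_2\text{ in }B\ \Rightarrow\ J_1^\downarrow\supseteq J_2^\downarrow .$$

Each $\varphi_t$ is now a finite ordered matrix. Its columns are the bars of $A$ containing $t$, and its rows are the bars of $B$ containing $t$. Call $I\in A$ and $J\in B$ *partners* if $(I,J)$ is a pivot of $\varphi_s$ for some $s$.

**Lemma 2.** *If $I$ and $J$ are partners, then $(I,J)$ is a pivot of $\varphi_t$ for every $t\in I^\uparrow\cap J^\downarrow$. In particular,*
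$$I^\uparrow\cap J^\downarrow=I\cap J.\tag{2}$$
*Each bar has at most one partner.*

*Proof.* For $U\subseteq A$ and $V\subseteq B$, let $M^U$ and $N^V$ be the direct summands spanned by those bars. Let $r_t(U,V)$ be the rank at time $t$ of the morphism
$$M^U\hookrightarrow M\xrightarrow{\ \varphi\ }N\twoheadrightarrow N^V.$$
Using $r_t$ in (1) defines $\mu_t(I,J)$ for every real $t$. If $t\notin I$ or $t\notin J$, the four terms cancel in pairs. Thus $\mu_t(I,J)=1$ exactly when $t\in I\cap J$ and $(I,J)$ is a pivot of $\varphi_t$.

Take $s\le t$ in $I^\uparrow\cap J^\downarrow$. Let $U$ consist of bars $\le I$ and let $V$ consist of bars $\le J$. Consider the commutative square
$$\begin{array}{ccc}M^U_s&\longrightarrow&N^V_s\\ \big\downarrow&&\big\downarrow\\ M^U_t&\longrightarrow&N^V_t .\end{array}$$
Every bar of $U$ has been born by time $s$, so the left map is surjective. No bar of $V$ has died by time $t$, so the right map is injective. Hence both horizontal maps have the same rank as the diagonal, and $r_s(U,V)=r_t(U,V)$.

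This applies to all four terms of $\mu_t(I,J)$, which is therefore constant on $I^\uparrow\cap J^\downarrow$. For partners the constant is $1$. This proves the first claim and (2).

Finally, let $(I_1,J_1)$ and $(I_2,J_2)$ be pivots at times $s_1\le s_2$. If $I_1=I_2$, the first claim makes both of them pivots at time $s_1$. If $J_1=J_2$, it makes both of them pivots at time $s_2$. In either case they coincide, by Lemma 1. ∎

### An interleaving forces pivots

**Theorem 3 (algebraic stability).** *The barcodes of two $\varepsilon$-interleaved pfd modules have a matching such that:*

1. *every bar containing a closed interval of length $2\varepsilon$ is matched;*
2. *every point of a matched bar is within $\varepsilon$ of a point of its partner.*

*In particular, this is an $\varepsilon$-matching.*

*Proof.* Call the modules $M$ and $N$. Replace $N_t$ by $N_{t+\varepsilon}$, which moves its bars left by $\varepsilon$. The interleaving becomes a morphism $\varphi:M\to N$ together with maps $\psi_t:N_t\to M_{t+2\varepsilon}$ such that $\psi_t\varphi_t$ and $\varphi_{t+2\varepsilon}\psi_t$ are structure maps. Match the partners of Lemma 2. We have two facts.

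**(C)** *If $I\in A$ contains $t$ and $t+2\varepsilon$, then $I$ has a partner, and the partner contains $t$.*

Indeed, consider the linear form on $N_t$ that takes the $e_I$-coordinate of $\psi_t(\cdot)$. It is $1$ on column $I$ of $\varphi_t$ and $0$ on every other column. So column $I$ is not a combination of the others, and it contains a pivot by Lemma 1.

**(R)** *If $J\in B$ contains $t-2\varepsilon$ and $t$, then $J$ has a partner, and the partner contains $t$.*

Indeed, the vector $x=\psi_{t-2\varepsilon}(e_J)$ satisfies $\varphi_t(x)=e_J$. Thus row $J$ of $\varphi_t$ is $1$ on $x$ and every other row is $0$ on $x$. So row $J$ is not a combination of the others, and it contains a pivot by Lemma 1.

These facts give property 1. For property 2, let $I,J$ be partners and pick $s\in I\cap J$. Allowing for the shift, we must show that $J$ meets $[u-2\varepsilon,u]$ for each $u\in I$, and that $I$ meets $[v,v+2\varepsilon]$ for each $v\in J$. This is clear when the interval contains $s$. The remaining cases are as follows.

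- If $u<s$, then $u\in J$ by (2).
- If $s<u-2\varepsilon$, then $I$ contains $u-2\varepsilon$ and $u$, so $u-2\varepsilon\in J$ by (C).
- If $s<v$, then $v\in I$ by (2).
- If $v+2\varepsilon<s$, then $J$ contains $v$ and $v+2\varepsilon$, so $v+2\varepsilon\in I$ by (R). ∎

The proof applies to any chosen barcodes of the two modules. It does not assume that barcodes are unique: uniqueness is the case $\varepsilon=0$.

## 4. Proof of the Main Theorem

**(a)** A functor sends an $\varepsilon$-interleaving to an $\varepsilon$-interleaving. Apply this to the two functors
$$(V_p)_{p\in S}\mapsto S\qquad\text{and}\qquad (V_p)_{p\in S}\mapsto\bigoplus_{p\in S}V_p .$$
The first sends $\tilde F$ to $\pi_0F$. The second sends $\tilde F$ to a module isomorphic to $HF$. This is because each singular simplex lies in exactly one component, so the natural map $\bigoplus_{C\in\pi_0Z}H(C)\to H(Z)$ is an isomorphism.

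For another additive homology theory, this map is an isomorphism whenever $Z$ is locally connected, since the components are then open. The rest of the proof uses only that $H$ is a homotopy-invariant functor.

**(b)** The first inequality holds because an $(\varepsilon,\eta)$-matching includes an $\varepsilon$-interleaving of merge trees.

For the second, take an $\varepsilon$-interleaving of $\tilde F$ and $\tilde G$. Its index maps $\alpha,\beta$ form an $\varepsilon$-interleaving of the merge trees. Fix a component $p$ of $F_s$ and put $q=\alpha(p)$. Then
$$\alpha(p_t)=q_{t+\varepsilon}\quad(t\ge s),\qquad\quad \beta(q_t)=\beta\alpha(p_{t-\varepsilon})=p_{t+\varepsilon}\quad(t\ge s+\varepsilon).$$
So the linear parts of the interleaving give maps $F^p_t\to G^q_{t+\varepsilon}$ for $t\ge s$, and $G^q_t\to F^p_{t+\varepsilon}$ for $t\ge s+\varepsilon$. For smaller $t$ the source is zero, and we use the zero map.

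These maps form an $\varepsilon$-interleaving of $F^p$ and $G^q$, because each required identity either has zero source or is an identity of the given interleaving. Theorem 3 now gives an $\varepsilon$-matching of $\mathcal BF(p)$ with $\mathcal BG(\alpha p)$. Exchanging $F$ and $G$ gives the matchings along $\beta$. Hence $d_B(\mathcal BF,\mathcal BG)\le\varepsilon$.

**(c)** The functor $\mathcal H$ is homotopy invariant. Indeed, let $C$ be a component of $Z$. A homotopy $Z\times[0,1]\to Z'$ sends the connected set $C\times[0,1]$ into a single component $C'$. Its two ends therefore both send $C$ into $C'$, and they induce the same map $H(C)\to H(C')$.

Now take $\Phi,\Psi,h,h'$ as in the definition of $\delta_I$. The maps $\Phi$ and $\Psi$ restrict to maps $F_t\to G_{t+\varepsilon}$ and $G_t\to F_{t+\varepsilon}$, natural in $t$. The homotopy $h$ restricts to a homotopy $F_t\times[0,1]\to F_{t+2\varepsilon}$ from the inclusion to $\Psi\Phi$, and likewise for $h'$. Applying $\mathcal H$ gives an $\varepsilon$-interleaving of $\tilde F$ and $\tilde G$. Hence $d_I(\tilde F,\tilde G)\le\delta_I(f,g)$.

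If $X=Y$ and $\varepsilon=\|f-g\|_\infty$ is finite, the identity maps and constant homotopies show that $\delta_I(f,g)\le\varepsilon$. If it is infinite, there is nothing to prove. ∎
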